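\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Petersen}{\mathsf P}
\newcommand{\FF}{\mathbb F}

\title{A Short Algebraic Proof for the 112-Vertex Counterexample\\
to the Petersen Coloring Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove by hand that Putman's cubic graph on 112 vertices admits neither a
Petersen coloring nor a normal 5-edge-coloring.  When the edges of the Petersen
graph are labeled by the nonzero vectors of \(\FF_4^2\), a Petersen coloring
becomes a flow in which any two edges at a vertex have determinant one.  Three
short calculations with determinants then replace both the SAT certificates of
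the original proof and the enumeration of colorings used in later work.  We
also obtain the girth and connectivity without a computer.  The same argument
covers Putman's second graph.
\end{abstract}

\section{Introduction and context}

A \emph{Petersen coloring} of a cubic graph labels its edges by edges of the
Petersen graph \(\Petersen\) so that the labels around each vertex are the three
edges at one vertex of \(\Petersen\).  Jaeger conjectured that such a labeling
exists whenever the graph is bridgeless~\cite{Jaeger1988}.

Putman~\cite{Putman2026} refuted the conjecture with two graphs of order 112,
certified by a SAT solver.  A 68-vertex example had been announced
independently; see~\cite{GoedgebeurEtAl2026}.  The closest earlier work is that
of Goedgebeur, Jooken, M\'a\v{c}ajov\'a, Mattiolo, Mazzuoccolo, and
Ulyanov~\cite{GoedgebeurEtAl2026}, who give a computer-free proof for two graphs
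of order 52.  They classify the colorings of a pentagon, test their alignments
in a four-pole, sort the colorings of a five-pole into nine configurations up to
automorphisms of \(\Petersen\), and eliminate these in turn.  Their extension to
every even order at least 60 uses a lemma checked by computer.  Their two
multipoles are our \(F\) and \(M\), and the statement of Lemma~\ref{lem:F} is
theirs.  An earlier note of Jooken~\cite{Jooken2026}, which we cite from memory,
treats Putman's graph itself by finite case analyses of its multipoles.  We
therefore claim no novelty for the plan of passing from smaller multipoles to
larger ones, or for the statement of Lemma~\ref{lem:L}.

Our contribution is to carry out this plan by linear algebra over \(\FF_4\).
The four-pole \(F\) is governed by one equation that factors, and three formulas
take the place of the nine configurations.  No table of colorings or
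classification up to automorphism is needed.  The vector model of the line graph
of \(\Petersen\) is classical, being a case of a construction of Mathon
\cite[Section~12.5]{BCN1989}, and the view of Petersen colorings as flows goes
back to Jaeger~\cite{Jaeger1985,Jaeger1988}.

\begin{theorem}[Main theorem; Putman]\label{thm:main}
The graph \(G\) of Appendix~\ref{app:edges} is simple, connected, bridgeless and
cubic, with 112 vertices and 168 edges.  Its girth is five, and its edge- and
vertex-connectivity are three.  It admits neither a Petersen coloring nor a
normal 5-edge-coloring.
\end{theorem}

The appendix describes exactly the labeled edge set that \cite{Putman2026} names
by the SHA-256 digest
\begin{center}\small
\texttt{dc16cc18600cf77c8661b7baf89c7019f265299308541961ff884ea7187b4e8b}.
\end{center}
We quote this identifier without recomputing it; it plays no part in the proof.

\section{Determinant and normal 5-edge-coloring formulations}

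Recall that if \(\lambda\in\FF_4\setminus\FF_2\), then the other element outside
\(\FF_2\) is \(\lambda+1=\lambda^2=\lambda^{-1}\).  A \emph{color} is one of the
fifteen nonzero vectors of \(\FF_4^2\).  Write \([a,b]\) for the determinant of
\(a\) and \(b\); it is bilinear and symmetric, and \([a,a]=0\).  Colors \(a,b\)
are \emph{adjacent}, or \emph{neighbors}, written \(a\sim b\), if \([a,b]=1\).
In that case \(\{a,b,a+b\}\) is a \emph{star}, and its members are pairwise
adjacent.  Two colors are \emph{opposite} if they are distinct and proportional.
Solving one or two linear equations gives the following facts.
\begin{itemize}
\item[(D1)] If \(a\sim s\), the neighbors of \(s\) are the four colors
\(a+\lambda s\).  Thus \(s\) lies in exactly two stars, one for
\(\lambda\in\FF_2\) and one for \(\lambda\notin\FF_2\).
\item[(D2)] Distinct colors \(a,b\) have no common neighbor if they are
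opposite.  Otherwise they have exactly one, namely \((a+b)/[a,b]\).
\end{itemize}

\begin{proposition}[Vector model]\label{prop:model}
The edges of \(\Petersen\) can be identified with the colors so that the triples
of edges at its vertices are the stars.
\end{proposition}

\begin{proof}
Take the stars as vertices, and let each color be an edge between the two stars
containing it.  This cubic graph has fifteen edges and hence ten vertices.  Two
members of a star determine the third, so there are no parallel edges.  By (D2),
three pairwise adjacent colors lie in a single star, so there is no triangle.
Two disjoint edges of a 4-cycle would have two common neighbors, contrary to
(D2).  The only cubic graph of order ten and girth at least five is
\(\Petersen\).
\end{proof}

From now on, a \emph{coloring} assigns colors to edges so that every vertex sees
a star.  By Proposition~\ref{prop:model}, this is the same as a Petersen
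coloring.

A proper edge-coloring of a cubic graph by \(I=\{1,\dots,5\}\) is \emph{normal}
if the two ends of each edge together see either three or five values.  We need
one direction of Jaeger's equivalence~\cite{Jaeger1985}.

\begin{proposition}[Jaeger]\label{prop:normal}
A cubic graph with a normal 5-edge-coloring has a Petersen coloring.
\end{proposition}

\begin{proof}
View \(\Petersen\) as the disjointness graph on the 2-subsets of \(I\), and let
\(X_v\) be the pair of values missing at \(v\).  Send the edge of value \(i\) at
\(v\) to the edge from \(X_v\) to \(I\setminus(X_v\cup\{i\})\).  The two ends
\(u,v\) of an edge prescribe the same image, since either \(X_u=X_v\) or
\(X_u,X_v,\{i\}\) partition \(I\).
\end{proof}

\section{A recursive construction by substitution}\label{sec:construction}

A \emph{multipole} is a cubic graph in which dangling \emph{semiedges} are
allowed; they are colored like edges.  The four semiedges of each four-pole
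below are divided into two \emph{pairs}.  To \emph{substitute} a four-pole for
an edge \(uv\), delete \(u\) and \(v\), attach the two other edges or semiedges
at \(u\) in place of one pair, and attach those at \(v\) in place of the other
pair.  They keep their names, and any order of attachment is allowed.
Figure~\ref{fig:construction} illustrates the following definitions.

\begin{itemize}
\item The four-pole \(F\) has edges \(u_0u_1\), \(v_0v_1\), \(u_iw_{ij}\) and
\(v_jw_{ij}\), for \(i,j\in\{0,1\}\).  One pair of semiedges is at
\(w_{00},w_{11}\), and the other is at \(w_{01},w_{10}\).

\item Take a pentagon \(m_0m_1m_2m_3m_4\) with semiedges \(z,t,x,g,t'\) at its
vertices, in that order.  Substituting \(F\) for \(m_1m_2\) and for \(m_3m_4\)
gives the five-pole \(M\).  Put \(T=\{t,t'\}\).

\item Take two copies \(M_1,M_2\) of \(M\).  Join \(g_1,g_2\) into an edge
\(g\), attach \(x_1,x_2\) to a new vertex \(\xi\) and \(z_1,z_2\) to a new
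vertex \(\zeta\), and add the edge \(y=\xi\zeta\).  This is the four-pole \(L\),
with pairs \(T_1,T_2\).

\item Draw \(\Petersen\) as a hexagon \(h_0\dots h_5\), a center \(k\), and
vertices \(k_0,k_1,k_2\), where \(k_i\) is adjacent to \(k,h_i,h_{i+3}\).  Let
\(\mathcal G\) be the family of graphs obtained by substituting \(L\) for each
of \(h_0h_1\), \(h_2h_3\) and \(h_4h_5\).
\end{itemize}

Appendix~\ref{app:edges} exhibits \(G\) as a member of \(\mathcal G\).  Note
also that deleting \(h_0\) and \(h_1\) from \(\Petersen\) leaves \(F\), with one
pair coming from each deleted vertex: take
\((u_0,u_1,v_0,v_1)=(h_3,h_4,k,k_2)\).

\begin{figure}[ht]
\centering
\begin{tikzpicture}[font=\small,dot/.style={circle,fill,inner sep=1.4pt}]
\foreach \sg/\nn in {-1/1,1/2}{
  \coordinate (A) at (1.8*\sg,0);
  \coordinate (B) at (1.5*\sg,1);
  \coordinate (C) at (1.5*\sg,2);
  \coordinate (D) at (1.8*\sg,3);
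  \coordinate (E) at (3*\sg,1.5);
  \draw (A)--(B)--(C)--(D)--(E)--cycle;
  \draw[line width=2.4pt] (B)--(C) (D)--(E);
  \draw (A)--node[below]{$z_{\nn}$}(0,0);
  \draw (C)--node[below]{$x_{\nn}$}(0,2);
  \draw (B)--node[above]{$t_{\nn}$}(0.7*\sg,1);
  \draw (E)--node[above]{$t'_{\nn}$}(3.8*\sg,1.5);
  \foreach \pp in {A,B,C,D,E}{\node[dot] at (\pp){};}
}
\draw (-1.8,3)--node[above]{$g$}(1.8,3);
\draw (0,0)--node[right]{$y$}(0,2);
\node[dot,label=below:$\zeta$] at (0,0){};
\node[dot,label=above:$\xi$] at (0,2){};
\node at (-1.42,2.55){$e$};
\node at (-1.42,0.45){$f$};
\node at (-2.65,0.6){$f'$};
\begin{scope}[shift={(7.2,1.5)}]
\foreach \nn in {0,...,5}{
  \draw (60*\nn:1.6)--(60*\nn+60:1.6);
  \node[dot] at (60*\nn:1.6){};
  \node at (60*\nn:1.95){$h_{\nn}$};
}
\foreach \an in {0,120,240}{
  \draw[line width=2.4pt] (\an:1.6)--(\an+60:1.6);
  \draw (\an:1.6)--(\an+90:0.75)--(\an+180:1.6);
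  \draw (0,0)--(\an+90:0.75);
  \node[dot] at (\an+90:0.75){};
}
\node[dot] at (0,0){};
\end{scope}
\end{tikzpicture}
\caption{Left: a four-pole \(S\), which becomes \(L\) when \(F\) is substituted
for each heavy edge.  Right: \(\Petersen\), which becomes a member of
\(\mathcal G\) when \(L\) is substituted for each heavy edge.}
\label{fig:construction}
\end{figure}

\begin{lemma}[Structure]\label{lem:structure}
Every graph in \(\mathcal G\) is cubic, with 112 vertices, 168 edges, girth
five, and edge- and vertex-connectivity three.
\end{lemma}

\begin{proof}
The multipoles \(F,M,L\) have \(8,17,36\) vertices, which gives the counts.  Let
\(S\) be defined like \(L\), but with the two pentagons left intact; mark the
vertices of the second pentagon by primes.  Our graph arises from \(\Petersen\)
by successive substitutions of \(S\) and \(F\), so we check that these preserve
girth at least five and 3-edge-connectivity.

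Both four-poles have girth five.  Indeed, \(F\) lies in \(\Petersen\) and
contains a pentagon.  In \(S\), a cycle other than the two pentagons has at
least two edges on them and at least three edges off them.  Moreover, the
semiedges of either four-pole are at distinct vertices, so each passage through
it uses at least two vertices.  A new cycle of length at most four would thus
pass through the substituted four-pole exactly once.  Replacing that passage by
\(u\), \(v\) or \(uv\) would give an old cycle that is no longer.

To \emph{bridge} two distinct edges, subdivide both and join the new vertices.
This preserves 3-edge-connectivity: a cut separating old vertices still has at
least three edges, and any other cut isolates one or both new vertices.  Now
\(F\) consists of the paths \(w_{00}u_0u_1w_{11}\) and \(w_{01}v_1v_0w_{10}\)
and four edges between them, so substituting \(F\) amounts to three bridgings.
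Substituting \(S\) for an edge \(m_0m_0'\) amounts to five, which create
\(m_1m_4\), \(m_1'm_4'\), \(m_2m_2'\), \(m_3m_3'\) and \(\xi\zeta\) in turn.
Finally, the edge- and vertex-connectivity of a simple cubic graph are equal
\cite[Section~4.1]{West2001}, and they are at most three.
\end{proof}

\section{Three direct calculations}\label{sec:calculations}

We use the same letter for an edge and its color, and regard the colors of a
pair as a multiset.

\begin{lemma}[The four-pole \(F\)]\label{lem:F}
A coloring of \(F\) whose pairs are \(\{a,b\}\) and \(\{c,d\}\) is either
\begin{itemize}
\item \emph{void}: \(a=b\), \(c=d\), and \(a\) is not opposite to \(c\); or
\item \emph{rich}: \(a,b,c,d\) are the four neighbors of a color \(s\), and
\(s=a+b=c+d\).
\end{itemize}
\end{lemma}

In the rich case, (D1) shows that two colors from different pairs have
determinant outside \(\FF_2\).

\begin{proof}
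Let \(p,q,p_{ij},q_{ij}\) be the colors of
\(u_0u_1,\ v_0v_1,\ u_iw_{ij},\ v_jw_{ij}\).  The semiedge at \(w_{ij}\) has
color \(t_{ij}=p_{ij}+q_{ij}\), and
\begin{equation}\label{eq:F}
 p\sim p_{ij}\sim q_{ij}\sim q,\qquad p_{i0}+p_{i1}=p,\qquad q_{0j}+q_{1j}=q.
\end{equation}

Suppose first that \(q=\lambda p\).  Solving
\([q_{ij},q]=[q_{ij},p_{ij}]=1\) gives \(q_{ij}=\lambda^{-1}p_{ij}+p\).  If
\(\lambda=1\), then every \(t_{ij}\) equals \(p\), and the coloring is void.
Otherwise \(t_{ij}=\lambda p_{ij}+p\), and symmetrically
\(t_{ij}=\lambda^{-1}q_{ij}+q\).  By \eqref{eq:F}, then,
\(t_{ij}=t_{00}+ip+jq\).  These four colors are distinct, both pairs sum to
\(s=p+q=\lambda^2p\), and \([t_{ij},s]=\lambda^3=1\).  The coloring is rich.

Now suppose that \(\delta=[p,q]\ne0\), and let \(n\) be the common neighbor of
\(p\) and \(q\).  Write \(p_{ij}=n+\alpha_{ij}p\) and \(q_{ij}=n+\beta_{ij}q\).
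By \eqref{eq:F}, each of the four sets \(\{\alpha_{i0},\alpha_{i1}\}\),
\(\{\beta_{0j},\beta_{1j}\}\) is a coset of \(\FF_2\) in \(\FF_4\).  The
condition \(p_{ij}\sim q_{ij}\) reads
\(\alpha_{ij}+\beta_{ij}+\delta\alpha_{ij}\beta_{ij}=1\), that is,
\begin{equation}\label{eq:factor}
 (1+\delta\alpha_{ij})(1+\delta\beta_{ij})=1+\delta.
\end{equation}
If \(\delta\ne1\), no coefficient equals \(\delta^{-1}\), which lies outside
\(\FF_2\).  If \(\delta=1\), at least four of the eight coefficients equal 1.
Either way, all four cosets are \(\{0,1\}\).  So exactly four coefficients
equal 1, and since \eqref{eq:factor} forbids \(\alpha_{ij}=\beta_{ij}=0\), there
is one for each \((i,j)\).  Hence \(t_{ij}=\alpha_{ij}p+\beta_{ij}q\) is \(p\)
or \(q\), and it switches when either index changes.  The coloring is void.
\end{proof}

\begin{lemma}[The five-pole \(M\)]\label{lem:M}
Every coloring of \(M\) satisfies one of the following.
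\begin{enumerate}
\item[\textup{(i)}] \(g=x\), the triple \(\{t,t',z\}\) is a star, and neither
\(t\) nor \(t'\) is opposite to \(x\).
\item[\textup{(ii)}] \(g\sim x\) and \(T=\{r+s,r+z\}\), where \(s=x+g\) and
\(r\notin\{x,g\}\) is adjacent to both \(s\) and \(z\).
\item[\textup{(iii)}] \(g=x+\mu z\), where \(\mu=[x,z]\notin\FF_2\).
\end{enumerate}
In particular, \(g\) is never opposite to \(x\).
\end{lemma}

\begin{proof}
Put \(e=m_2m_3\), \(f=m_0m_1\) and \(f'=m_0m_4\), so that \(\{f,f',z\}\) is a
star.  The first copy of \(F\) has pairs \(\{x,e\},\{t,f\}\), and the second has
pairs \(\{g,e\},\{t',f'\}\).  If both copies are void, then (i) holds.  If only
the second is void, then \(e=g\), \(t=f+(x+g)\) and \(t'=f'=f+z\), so (ii) holds
with \(r=f\).  If only the first is void, (ii) holds likewise with \(r=f'\).

If both are rich, then \([e,f]\) and \([e,f']\) lie outside \(\FF_2\), so their
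sum \([e,z]\) is 1 or 0.  If it is 1, then \(z\) is adjacent to \(e,f,f'\), so
by (D2) it is the color \(s\) of Lemma~\ref{lem:F} for both copies.  Thus
\(x=g=e+z\), \(t=f'\) and \(t'=f\).  All of these are adjacent to \(z\), so no
two are opposite, and (i) holds.  If \([e,z]=0\), put
\(\mu=[e,f]^{-1}=[e,f']^{-1}\).  Now (D2) gives
\[
 x+e=\mu(e+f),\qquad g+e=\mu(e+f').
\]
Hence \(x+g=\mu z\) and \([x,z]=\mu\), which is (iii).
\end{proof}

\begin{lemma}[The four-pole \(L\)]\label{lem:L}
Every coloring of \(L\) is either
\begin{itemize}
\item \emph{poor}: \(T_1=T_2=\{a,b\}\) with \(a\sim b\); or
\item \emph{split}: \(T_1=\{a,a\}\) and \(T_2=\{b,b\}\), with \(a,b\) distinct
and nonadjacent.
\end{itemize}
\end{lemma}

\begin{proof}
The triples \(\{x_1,x_2,y\}\) and \(\{z_1,z_2,y\}\) are stars.  If \(M_1\)
satisfied (iii), then \(y=(x_1+z_1)/\mu\) by (D2), and
\[
 x_2=x_1+y=\mu x_1+\mu^2z_1=\mu g
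\]
would be opposite to \(g\), contrary to Lemma~\ref{lem:M} for \(M_2\).  By
symmetry, neither copy satisfies (iii).  So \(g\) is equal or adjacent to each
of \(x_1,x_2\), and (D2) gives \(g\in\{x_1,x_2,y\}\).

Suppose that \(g=y\).  Then \(M_1\) satisfies (ii) with \(s=x_2\).  Both \(s\)
and \(z_1\) are adjacent to the distinct colors \(r\) and \(y\), so \(z_1=s\)
and \(T_1=\{a,a\}\), where \(a=r+x_2\).  Since \(r\notin\{y,y+x_2\}\), (D1)
gives \(a=y+\alpha x_2\) with \(\alpha\notin\FF_2\).  Likewise \(T_2=\{b,b\}\),
where \(b=y+\beta x_1\) and \(\beta\notin\FF_2\).  Now \(a\ne b\) and
\([a,b]=1+(1+\alpha)(1+\beta)\ne1\), so the coloring is split.

Otherwise we may assume that \(g=x_2\).  Then \(M_1\) satisfies (ii) with
\(s=y\), and \(M_2\) satisfies (i).  The common neighbor \(r\) of \(y\) and
\(z_1\) is \(z_2\), so \(T_1=\{z_1,y\}\) and \(z_2\notin\{x_1,x_2\}\).  By (D1),
\(x_2=z_2+\lambda y\) with \(\lambda\notin\FF_2\).  One of the two stars through
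\(z_2\) is \(\{z_1,z_2,y\}\).  The other contains
\(y+\lambda^{-1}z_2=\lambda^{-1}x_2\), which is opposite to \(x_2\).  Hence (i)
forces \(T_2=\{z_1,y\}\), and the coloring is poor.
\end{proof}

\section{The obstruction on the hexagon}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:structure} and Propositions~\ref{prop:model}
and~\ref{prop:normal}, it suffices to show that no graph in \(\mathcal G\) has a
coloring.  Suppose that one does.

Assume first that all three copies of \(L\) are poor.  Undo the three
substitutions, and give each restored edge the sum of the two colors in either
of its pairs.  This is a coloring of \(\Petersen\).  Deleting \(h_0\) and
\(h_1\) leaves a coloring of \(F\) whose pairs both equal \(\{a,b\}\) with
\(a\ne b\).  It is neither void nor rich, contrary to Lemma~\ref{lem:F}.

We may therefore assume that the copy on \(h_0h_1\) is split, with color \(a\)
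at \(h_0\) and color \(b\) at \(h_1\).  Let \(d\) be the color of \(h_3h_4\),
and let \(c_i\) be the color of the edge leaving the hexagon at \(h_i\).  The
vertices \(k_0,k_1,k_2\) give
\[
 c_3\sim a,\qquad c_4\sim b,\qquad c_2\sim c_5.
\]
Since \(a\not\sim b\), we have \(c_3\ne b\) and \(c_4\ne a\).  The copy on
\(h_2h_3\) has pairs \(\{b,c_2\},\{c_3,d\}\), and the copy on \(h_4h_5\) has
pairs \(\{d,c_4\},\{c_5,a\}\).  Lemma~\ref{lem:L} gives, respectively,
\begin{align*}
 d&=b\qquad\text{or}\qquad d=c_3\sim a\ \text{ and }\ c_2=b;\\
 d&=a\qquad\text{or}\qquad d=c_4\sim b\ \text{ and }\ c_5=a.
\end{align*}
The first alternative in either line contradicts both alternatives in the other.
Hence \(b=c_2\sim c_5=a\), a contradiction.
\end{proof}

\section{The additional symmetric counterexample}

Putman's second graph \(H\) also belongs to \(\mathcal G\).  In the notation of
\cite[Section~6]{Putman2026}, his four-pole \(Q\) is the copy of \(L\) on the
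vertices \(0,\dots,35\) of Appendix~\ref{app:edges}.  For \(i=0,1,2\), place the
pair \(\{Q_i.2,Q_i.3\}\) at \(h_{2i}\) and the pair \(\{Q_i.0,Q_i.1\}\) at
\(h_{2i+1}\).  The joins of \(Q_i.0\) to \(Q_{i+1}.3\) complete the hexagon, and
the leaf \(\ell_i\) of his central claw is joined to \(h_{2i}\) and
\(h_{2i+3}\), with indices of \(h\) taken modulo six.  Thus \(H\) has all the
properties listed in Theorem~\ref{thm:main}.

\appendix
\section{The labeled edge set}\label{app:edges}

The graph \(G\) has vertices \(0,\dots,111\) and the following \(120+36+12\)
edges.  To shift an edge is to add the same number to both of its ends.
\begin{enumerate}
\item[(a)] The edges
0--1, 0--5, 1--2, 1--6, 2--7, 3--5, 3--6, 4--6, 4--7, 5--7,
shifted by \(i+j\) for every \(i\in\{0,12,20,28\}\) and \(j\in\{0,40,76\}\).
\item[(b)] The edges
0--31, 3--11, 11--28, 15--22, 10--12, 10--20, 23--30, 4--9, 9--14, 8--11, 8--10,
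8--9, shifted by every \(j\in\{0,40,76\}\).
\item[(c)] The edges
16--56, 72--108, 2--100, 32--37, 37--42, 24--39, 39--78, 38--64, 38--92, 36--37,
36--38, 36--39.
\end{enumerate}

Each shift in (a) is a copy of \(F\), with \((u_0,u_1,v_0,v_1)=(1,6,5,7)\) and
pairs at \(\{0,4\}\) and \(\{2,3\}\) before shifting.

For each \(j\), the edges in (b) assemble four of these copies into \(L\).  In
the order listed, they are \(e,f,f'\) of \(M_1\), then \(e,f,f'\) of \(M_2\),
and then \(g,x_1,x_2,z_1,z_2,y\).  Here \(M_1\) uses \(i=0,28\) and \(M_2\) uses
\(i=12,20\).  Before shifting, \(T_1\) is at \(\{2,32\}\) and \(T_2\) is at
\(\{16,24\}\).

Finally, (c) lists the twelve unsubstituted edges of \(\Petersen\), where
\((k,k_0,k_1,k_2)=(36,37,39,38)\) and \(h_0,\dots,h_5\) are replaced by the
pairs at
\[
 \{2,32\},\quad\{16,24\},\quad\{56,64\},\quad\{42,72\},\quad\{78,108\},\quad
 \{92,100\}.
\]
Hence \(G\in\mathcal G\).

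\begin{thebibliography}{9}

\bibitem{BCN1989}
A.~E. Brouwer, A.~M. Cohen, and A.~Neumaier,
\emph{Distance-Regular Graphs}, Springer, 1989.

\bibitem{GoedgebeurEtAl2026}
J.~Goedgebeur, J.~Jooken, E.~M\'a\v{c}ajov\'a, D.~Mattiolo, G.~Mazzuoccolo, and
N.~Ulyanov, Disproving the Petersen Coloring Conjecture: theoretical analysis
and an infinite family of counterexamples, arXiv:2608.10028, 2026.

\bibitem{Jaeger1985}
F.~Jaeger, On five-edge-colorings of cubic graphs and nowhere-zero flow
problems, \emph{Ars Combin.} 20B (1985), 229--244.

\bibitem{Jaeger1988}
F.~Jaeger, Nowhere-zero flow problems, in \emph{Selected Topics in Graph
Theory~3}, Academic Press, 1988, 71--95.

\bibitem{Jooken2026}
J.~Jooken, A human-checkable proof of the 112-vertex counterexample to the
Petersen coloring conjecture, 2026; an early arXiv version
of~\cite{GoedgebeurEtAl2026}, cited from memory.

\bibitem{Putman2026}
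B.~Putman, A 112-vertex counterexample to the Petersen Coloring Conjecture,
arXiv:2608.10012, 2026.

\bibitem{West2001}
D.~B. West, \emph{Introduction to Graph Theory}, 2nd ed., Prentice Hall, 2001.

\end{thebibliography}

\end{document}
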